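\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Span}{\operatorname{Span}}

\title{On the structure of approximate Lie rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $K$-approximate subring of a Lie ring is a symmetric set $X$ such that $K$ additive translates of $X$ cover both $X+X$ and $[X,X]$.

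We classify the finite ones in all Lie rings. Up to commensurability depending only on $K$, they are the nilpotent progressions of rank at most $\log_2K$ over a finite ideal, and this bound on the rank is optimal. We prove the same for alternative, Jordan and Malcev rings. For Lie algebras over $\F_p$ we obtain quasi-polynomial bounds which do not depend on the dimension.

The classification rests on the existence of locally compact models for all approximate subrings, finite or not, in these four classes. Such models need not exist in general non-associative rings. As a second application, we show that infinite uniformly discrete approximate subrings spanning a simple real Lie algebra are arithmetic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Erd\H{o}s and Szemer\'edi \cite{ES} discovered that a large finite set of integers cannot be almost closed under addition and multiplication at once. Bourgain, Katz and Tao \cite{BKT} proved a version for prime fields, and Tao \cite{Tao} treated rings with few zero divisors. In other rings almost closed sets do exist, and the problem is to describe them. For associative rings, Krupi\'nski and Machado \cite{KM} showed that they all come from subrings which are nilpotent modulo a finite ideal. This parallels the theorem of Breuillard, Green and Tao \cite{BGT} on approximate groups.

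For Lie rings, with the bracket as the product, much less is known. Dona \cite{Don} proved a \emph{sum-bracket theorem}: generating sets of the simple Lie algebras of types $A$--$G$ grow by a power, provided that the characteristic is not too small and that there is no obstruction from a subfield. Barbieri, Jezernik and Mi\v{s}\v{c}i\v{c} \cite{BJM} bounded the diameters of finite simple Lie algebras. These results depend on simplicity. To our knowledge, no description of the almost closed subsets of a general Lie ring has been available, even for Lie algebras over a fixed field.

We solve this problem for all Lie rings. Here is a simplified form of the answer; the complete one is Theorem \ref{thm:main}.

\begin{theorem}[Sum-bracket phenomenon in all Lie rings]\label{thm:sumbracket}
For every $K\ge1$ there is a constant $C$ with the following property. If $A$ is a finite non-empty subset of a Lie ring and $|A+A+[A,A]|\le K|A|$, then there are a subring $S$ and an ideal $H$ of $S$ such that:
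\begin{enumerate}
\item $A$ is covered by $C$ additive cosets of $S$;
\item $|H|\le C|A|$;
\item $S/H$ is nilpotent of class at most $1+19\log_2K$.
\end{enumerate}
\end{theorem}

Throughout, a \emph{ring} is an abelian group with a bi-additive product, which need not be associative. We call a ring \emph{classical} if it is a Lie, alternative, Jordan or Malcev ring; the identities are listed in Section \ref{ss:identities}. Associative rings are alternative, so they are included. We write $XY$ or $[X,Y]$ for the set of products $xy$, $nX$ for the set of sums of $n$ elements of $X$, and $\langle X\rangle$ for the subring generated by $X$. A set $X$ is \emph{symmetric} if $0\in X=-X$. Two sets are \emph{$C$-commensurable} if each is covered by at most $C$ additive translates of the other.

\begin{definition}\label{def:approx}
A symmetric subset $X$ of a Lie or alternative ring is a \emph{$K$-approximate subring} if $(X+X)\cup XX$ is covered by at most $K$ additive translates of $X$. In a Jordan or Malcev ring we require this of $(X+X)\cup XX\cup(XX)X$.
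\end{definition}

For associative rings this is the definition of \cite{Kru}. The triple products are needed in the last two classes (Example \ref{ex:triple}). The standard finite examples are the following.

\begin{definition}\label{def:nil}
A \emph{nilprogression of rank $d$} in a ring is a set
\[
P=H+\Big\{\sum_{i=1}^d a_iv_i : a_i\in\Z,\ |a_i|\le L_i\Big\},
\]
where $H$ is a finite additive subgroup, the $L_i$ are positive integers, and:
\begin{enumerate}
\item the sums $h+\sum a_iv_i$ with $h\in H$ and $|a_i|\le L_i$ are pairwise distinct;
\item $HH$, $Hv_i$ and $v_iH$ are contained in $H$;
\item $v_iv_j\in H+\sum_kc_{ij}^kv_k$ for some integers $c_{ij}^k$ which vanish unless $k<\min(i,j)$ and satisfy $\sum_{i,j}|c_{ij}^k|L_iL_j\le L_k$ for every $k$.
\end{enumerate}
\end{definition}

Such a set satisfies $PP\subseteq P$, and $2^d$ translates of $P$ cover $P+P$. Thus it is a $2^d$-approximate subring. Our main result says that there are essentially no others.

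\begin{theorem}[Structure of finite approximate subrings]\label{thm:main}
For every $K\ge1$ there is $C(K)$ such that every finite $K$-approximate subring $X$ of a classical ring is $C(K)$-commensurable with a nilprogression $P\subseteq\langle X\rangle$ of rank at most $\log_2K$.
\end{theorem}

The bound on the rank is attained by large cubes in $\Z^d$ with the zero product. In the associative case, the theorem lowers the bound $4\log_2K$ of \cite{KM} on the nilpotency class to $\log_2K$ and identifies $X$ up to commensurability, although it says less than \cite{KM} about the position of the ideal.

The proof is by compactness and gives no value for $C(K)$. In particular, it does not recover the power savings of \cite{Don}. In a fixed positive characteristic we can be explicit.

\begin{theorem}\label{thm:explicit}
There is an absolute constant $c$ such that every finite $K$-approximate subring of a Lie algebra over $\F_p$ is $p^{c(\log_22K)^{28}}$-commensurable with a finite subalgebra.
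\end{theorem}

\begin{problem}
Is every finite $K$-approximate subring of a Lie ring covered by $K^{O(1)}$ cosets of a subring which is nilpotent modulo an ideal of size at most $K^{O(1)}|X|$?
\end{problem}

Definition \ref{def:approx} also makes sense for infinite sets. Meyer \cite{Mey} related discrete approximate subrings of $\R$ to Pisot and Salem numbers, and this was extended to semi-simple associative algebras in \cite{KM}. We obtain the corresponding theorem for simple Lie algebras. For a number field $k$ with an archimedean place $v$, let $\mathcal O_{k,v}$ be the set of integers $\alpha$ of $k$ such that $|\alpha|_w\le1$ at all other archimedean places $w$.

\begin{theorem}\label{thm:meyer}
Let $\g$ be a finite-dimensional simple real Lie, alternative, Jordan or Malcev algebra. Let $X$ be an infinite, uniformly discrete approximate subring which spans $\g$. Then there are a number field $k$, an archimedean place $v$, a central simple $k$-algebra $\mathfrak a$ with basis $e_1,\dots,e_m$, and an isomorphism $\g\cong\mathfrak a\otimes_kk_v$ under which $X$ is commensurable with $\sum_i\mathcal O_{k,v}e_i$.
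\end{theorem}

\subsection{Locally compact models and outline of the proofs}

Let $X$ be an approximate subring. Call a set \emph{bounded} if finitely many additive translates of $X$ cover it. A \emph{locally compact model} of $X$ is a ring homomorphism $f$ from $\langle X\rangle$ to a locally compact Hausdorff ring such that a subset of $\langle X\rangle$ is bounded if and only if its image is relatively compact. The use of such models in the classification of finite approximate groups is due to Hrushovski \cite{Hru} and to \cite{BGT}. Krupi\'nski \cite{Kru} proved that they always exist in associative rings.

\begin{theorem}\label{thm:model}
Every approximate subring of a classical ring has a locally compact model.
\end{theorem}

Some identity is indispensable: Theorems \ref{thm:main} and \ref{thm:model} both fail for commutative non-associative rings (Example \ref{ex:free}).

The construction in \cite{Kru} starts from an additive subgroup $N$ of infinitesimals and uses associativity to show that $N+XN$ is an ideal. We argue differently. It is easy to find a locally precompact additive topology for which multiplication is separately continuous. We measure the failure of joint continuity by the set $J_0$ of all limits of products $x_iy_i$ with $x_i\to0$ and $y_i\to0$. In any ring, $J_0$ is a compact \emph{subgroup} of the completion. The identities then show that $J_0$ lies in a compact subgroup which is invariant under all multiplications, and the quotient by it is the model. This is done in Section \ref{sec:model}.

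In Section \ref{sec:real} we pass to a subring whose model is a real algebra, as is done for associative rings in \cite[Section 3]{KM}. In Section \ref{sec:finite} we apply this to an ultraproduct of finite approximate subrings. The additive Freiman theorem provides coordinates on the subring, and in these coordinates nilpotency can be read off from the sizes of the structure constants. Theorems \ref{thm:sumbracket} and \ref{thm:explicit} are proved in Section \ref{sec:appl}, and Theorem \ref{thm:meyer} in Section \ref{sec:meyer}. The last of these does not depend on Sections \ref{sec:finite} and \ref{sec:appl}.

\section{Preliminaries}

\subsection{Non-associative rings}\label{ss:identities}

A \emph{Lie ring} satisfies $xx=0$ and
\begin{equation}\label{eq:lie}
(xy)z=x(yz)+(xz)y.
\end{equation}
An \emph{alternative ring} satisfies $(xx)y=x(xy)$ and $(yx)x=y(xx)$. Linearizing these gives
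\begin{equation}\label{eq:alt}
(xy)z=x(yz)-(xz)y+x(zy),\qquad z(xy)=(zx)y+(xz)y-x(zy).
\end{equation}
A \emph{Jordan ring} is commutative and satisfies
\begin{equation}\label{eq:jordan}
((xy)z)w+((xw)z)y+((yw)z)x=(xy)(zw)+(xw)(zy)+(yw)(zx).
\end{equation}
A \emph{Malcev ring} satisfies $xx=0$ and
\begin{equation}\label{eq:malcev}
(xz)(yw)=((xy)z)w+((yz)w)x+((zw)x)y+((wx)y)z.
\end{equation}
Identities \eqref{eq:jordan} and \eqref{eq:malcev} are the multilinear forms of the usual Jordan and Malcev identities, and follow from them when there is no $2$-torsion (see \cite{Sag} for the latter).

For a subset $Z$ of a ring $R$, let $\M(Z)$ be the unital associative ring of endomorphisms of $(R,+)$ generated by the left and right multiplications by elements of $Z$.

\begin{lemma}\label{lem:mult}
If $R$ is Lie or alternative, then $\M(\langle Z\rangle)=\M(Z)$. If $R$ is Jordan or Malcev, then $\M(\langle Z\rangle)=\M(Z\cup ZZ)$.
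\end{lemma}

\begin{proof}
We treat multiplication by a monomial in $Z$ by induction on its degree. In the first case, \eqref{eq:lie} and \eqref{eq:alt} express the multiplications by $xy$ through those by $x$ and $y$. In the second case, left and right multiplications agree up to sign, and a monomial of degree at least $3$ equals $\pm(xy)z$ for monomials $x,y,z$. Solving \eqref{eq:jordan} or \eqref{eq:malcev} for $((xy)z)w$ expresses multiplication by $(xy)z$ through the multiplications by $x,y,z,xy,xz,yz$, all of smaller degree.
\end{proof}

\subsection{Approximate subrings}

From here until the end of Section \ref{sec:real}, $X$ is an approximate subring of a classical ring and $R=\langle X\rangle$. A translate $a+X$ which meets $R$ has $a\in R$, so only such translates matter.

\begin{lemma}\label{lem:bounded}
Sums and products of bounded subsets of $R$ are bounded. Every $T\in\M(R)$ maps bounded sets to bounded sets.
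\end{lemma}

\begin{proof}
Sums are bounded because $X+X$ is. Hence the additive endomorphisms of $R$ which preserve boundedness form a ring, and $T$ belongs to it as soon as $T(X)$ is bounded. By Definition \ref{def:approx}, this ring contains the generators of $\M(R)$ given in Lemma \ref{lem:mult}. Finally, for finite $F\subseteq R$, the set $(F+X)(F+X)\subseteq FF+FX+XF+XX$ is bounded.
\end{proof}

A group topology on $(R,+)$, not necessarily Hausdorff, will be called \emph{adapted} if some neighbourhood of $0$ is bounded and, for every neighbourhood $U$ of $0$, finitely many translates of $U$ cover $X$. In an adapted topology the precompact sets are exactly the bounded ones.

\subsection{Abelian groups}

The first fact goes back to F\o lner and Meyer. As stated, it is \cite[Corollary 4.11]{Kru} for the zero product.

\begin{fact}\label{fact:additive}
Let $G$ be an abelian group generated by a symmetric set $Y$ such that finitely many translates of $Y$ cover $Y+Y$. There is a homomorphism $h$ from $G$ to a locally compact abelian group such that $h(Y)$ is relatively compact and $h^{-1}(W)\subseteq4Y$ for some neighbourhood $W$ of $0$.
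\end{fact}

A \emph{coset progression of rank $d$} is a set $H+\{\sum_{i\le d}a_iv_i:|a_i|\le N_i\}$, where $H$ is a finite subgroup and the $N_i$ are positive integers. The next fact is due to Green and Ruzsa \cite{GR}; the bounds follow from \cite[Theorem 1.1]{San}.

\begin{fact}\label{fact:sanders}
If $Y$ is a finite symmetric subset of an abelian group and $|Y+Y|\le K|Y|$, then $4Y$ contains a coset progression of rank $O(\log^62K)$ and size at least $2^{-O(\log^72K)}|Y|$.
\end{fact}

\begin{fact}[{\cite[Theorems 7.7 and 9.8]{HR}}]\label{fact:lca}
A totally disconnected locally compact group has a compact open subgroup. A compactly generated locally compact abelian group is isomorphic to $\R^a\times\Z^b\times C$ with $C$ compact.
\end{fact}

\begin{fact}\label{fact:basis}
For every norm on $\R^d$ there is a basis $e_1,\dots,e_d$ of $\Z^d$ such that $\max_i|a_i|\,\|e_i\|\le C_d\|\sum_ia_ie_i\|$ for all $a\in\R^d$. The constant $C_d$ depends only on $d$.
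\end{fact}

Indeed, by John's theorem we may assume that the norm is Euclidean. By Hermite's theorem there is a basis for which $\prod\|e_i\|$ is at most $C_d$ times the covolume. Each $e_i$ is then at distance at least $\|e_i\|/C_d$ from the span of the others.

\section{Existence of locally compact models}\label{sec:model}

Fix an adapted topology $\tau$. Let $\tau'$ be the group topology whose basic neighbourhoods of $0$ are the finite intersections of sets $T^{-1}(U)$, where $T\in\M(R)$ and $U$ is a $\tau$-neighbourhood of $0$.

\begin{lemma}\label{lem:refine}
The topology $\tau'$ is adapted, and every $T\in\M(R)$ is $\tau'$-continuous.
\end{lemma}

\begin{proof}
Continuity holds because $\M(R)$ is closed under composition. Since $\M(R)$ contains the identity, $\tau'$ has a bounded neighbourhood of $0$. Now let $T_1,\dots,T_n$ and $U$ be given, and choose a $\tau$-neighbourhood $U'$ with $U'-U'\subseteq U$. By Lemma \ref{lem:bounded}, each $T_j(X)$ is covered by finitely many translates of $U'$. So $X$ splits into finitely many pieces such that the difference of two elements of the same piece lies in $\bigcap_jT_j^{-1}(U)$.
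\end{proof}

Let $\iota\colon R\to A$ be the Hausdorff completion of the additive group $(R,\tau')$. Then $A$ is locally compact, and $B\subseteq R$ is bounded if and only if $\iota(B)$ is relatively compact. The multiplications by any $r\in R$ extend to continuous endomorphisms of $A$, written $\alpha\mapsto r\alpha$ and $\alpha\mapsto\alpha r$. They depend additively on $r$. Put
\[
J_0=\bigcap_U\overline{\iota(UU)},
\]
where $U$ ranges over the $\tau'$-neighbourhoods of $0$. Equivalently, $J_0$ consists of the limits of nets $\iota(x_iy_i)$ with $x_i\to0$ and $y_i\to0$.

\begin{lemma}\label{lem:J0}
The set $J_0$ is a compact subgroup of $A$. Every open set containing $J_0$ contains $\iota(UU)$ for some neighbourhood $U$ of $0$.
\end{lemma}

\begin{proof}
If $U$ is bounded, then so is $UU$. Hence $J_0$ is a directed intersection of compact sets, which gives compactness and the second assertion. Clearly $J_0$ is symmetric.

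Let $\alpha,\beta\in J_0$, and let $U$ and $W$ be neighbourhoods of $0$ in $R$ and $A$ respectively. Take a neighbourhood $U'$ with $U'+U'\subseteq U$, and $x,y\in U'$ with $\iota(xy)\in\alpha+W$. Multiplication by the fixed elements $x$ and $y$ is continuous. So we can next choose $x',y'\in U'$ with $\iota(x'y')\in\beta+W$ and so close to $0$ that $\iota(xy'),\iota(x'y)\in W$. Then
\[
\iota\big((x+x')(y+y')\big)\in\iota(UU)\cap(\alpha+\beta+4W).
\]
As $U$ and $W$ were arbitrary, $\alpha+\beta\in J_0$.
\end{proof}

\begin{lemma}\label{lem:J}
There is a compact subgroup $J\supseteq J_0$ of $A$ such that $rJ\cup Jr\subseteq J$ for every $r\in R$.
\end{lemma}

\begin{proof}
Let $\alpha\in J_0$, say $\alpha=\lim\iota(x_iy_i)$ with $x_i,y_i\to0$. For $T,T'\in\M(R)$ the nets $Tx_i$ and $T'y_i$ tend to $0$. Hence, along a subnet, the images of $(Tx_i)(T'y_i)$ and $(T'y_i)(Tx_i)$ converge to points of $J_0$. We can arrange this for finitely many pairs $T,T'$ at once, and so pass to the limit in any of the identities.

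Suppose $R$ is Lie or alternative. Substituting $x=x_i$ and $y=y_i$ in \eqref{eq:lie} or \eqref{eq:alt}, we get $\alpha z,z\alpha\in J_0$ for all $z\in R$. So $J=J_0$ works.

Suppose $R$ is Jordan or Malcev. It is enough to consider right multiplications.

\begin{clm}
For all $a,b\in R$ we have
\begin{align}
\alpha(ab)&\in J_0+J_0a+J_0b,\label{eq:one}\\
(\alpha a)b&\in J_0+J_0a+J_0(ab).\label{eq:two}
\end{align}
\end{clm}

\begin{proof}[Proof of the claim]
Substitute $(x,y,z,w)=(x_i,a,y_i,b)$. Identity \eqref{eq:jordan} becomes
\begin{multline*}
(ab)(y_ix_i)=((x_ia)y_i)b+((x_ib)y_i)a+((ab)y_i)x_i\\-(x_ia)(y_ib)-(x_ib)(y_ia),
\end{multline*}
and \eqref{eq:malcev} becomes
\[
(x_iy_i)(ab)=((x_ia)y_i)b+((y_ib)x_i)a+((ay_i)b)x_i+((bx_i)a)y_i.
\]
In both cases the first two terms on the right have limits in $J_0b$ and $J_0a$, and the others have limits in $J_0$. This proves \eqref{eq:one}.

Now substitute $(x,y,z,w)=(x_i,y_i,a,b)$. In \eqref{eq:jordan}, all terms other than $((x_iy_i)a)b$ and $(x_iy_i)(ab)$ have limits in $J_0$. In \eqref{eq:malcev}, all terms other than $((x_iy_i)a)b$ and $((bx_i)y_i)a$ have limits in $J_0$, and the latter has its limit in $J_0a$. This proves \eqref{eq:two}.
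\end{proof}

Let $J$ be the closed subgroup generated by $Z=J_0\cup J_0X$. The set $Z$ is a union of compact subgroups. It is relatively compact, since $J_0X\subseteq\overline{\iota((UU)X)}$ for any bounded neighbourhood $U$. Thus $Z$ lies in a compactly generated open subgroup $\R^a\times\Z^b\times C$ of $A$, and then $Z\subseteq C$. So $J$ is compact.

By \eqref{eq:one} and induction on the degree, $J_0r\subseteq J$ for every monomial $r$ in $X$, and hence for every $r\in R$. Now \eqref{eq:two} shows that $Zb\subseteq J$ for all $b\in R$. Therefore $Jb\subseteq J$.
\end{proof}

\begin{proposition}\label{prop:model}
For every adapted topology $\tau$, there is a $\tau'$-continuous locally compact model $f\colon R\to\mathcal R$ with dense image. The ring $\mathcal R$ is classical.
\end{proposition}

\begin{proof}
Let $\pi\colon A\to\mathcal R=A/J$ be the quotient map and $f=\pi\circ\iota$. Since $J$ is compact, the sets with relatively compact image under $f$ are exactly the bounded ones. It remains to define the product on $\mathcal R$.

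Let $B\subseteq R$ be bounded and let $W$ be an open neighbourhood of $0$ in $\mathcal R$. By Lemma \ref{lem:J0} there is a neighbourhood $U_0$ with $f(U_0U_0)\subseteq W$. Write $B\subseteq F+U_0$ with $F$ finite, and choose a neighbourhood $U\subseteq U_0$ with $f(FU)\cup f(UF)\subseteq W$. Then $f(BU)\cup f(UB)\subseteq W+W$. It follows that $(x,y)\mapsto f(xy)$ is uniformly continuous on $B\times B$. Hence it extends to a continuous bi-additive map $\mu\colon A\times A\to\mathcal R$.

For $r\in R$ and $\alpha\in J$, Lemma \ref{lem:J} gives $\mu(\iota(r),\alpha)=\pi(r\alpha)=0$. By density, $\mu$ vanishes on $A\times J$, and likewise on $J\times A$. So $\mu$ induces a continuous product on $\mathcal R$ for which $f$ is a ring homomorphism. The identities of $R$ hold in $\mathcal R$ by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Apply Fact \ref{fact:additive} to the additive group $G$ generated by $X$. Give $G$ the topology induced by $h$, and declare it open in $R$. This topology is adapted, so Proposition \ref{prop:model} applies.
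\end{proof}

\section{Passing to a real algebra}\label{sec:real}

The first lemma is the only other place where the identities are needed for Theorem \ref{thm:main}.

\begin{lemma}\label{lem:open}
A locally compact classical ring $\mathcal R$ has an open subring $\mathcal S$ with a compact ideal $C$ such that $\mathcal S/C$ is a finite-dimensional real algebra.
\end{lemma}

\begin{proof}
The connected component $\mathcal R^0$ of $0$ is a closed ideal, and the ring $\mathcal R/\mathcal R^0$ has a compact open additive subgroup $E$. By compactness, the set of all $a$ with $aE\cup Ea\subseteq E$ is a neighbourhood of $0$. So it contains $Z\cup ZZ$ for some neighbourhood $Z\subseteq E$ of $0$. By Lemma \ref{lem:mult}, $\M(\langle Z\rangle)$ preserves $E$. Every monomial in $Z$ is the image of an element of $Z$ under an element of $\M(\langle Z\rangle)$, so $\langle Z\rangle\subseteq E$. Thus $\langle Z\rangle$ is a compact open subring.

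Let $\mathcal S$ be its preimage in $\mathcal R$. Since $\mathcal S/\mathcal R^0$ is compact, Fact \ref{fact:lca} gives $(\mathcal S,+)\cong\R^n\times C$ with $C$ compact. Being the largest compact subgroup, $C$ is an ideal of $\mathcal S$. The product on $\mathcal S/C\cong\R^n$ is continuous and bi-additive, hence bilinear.
\end{proof}

\begin{proposition}\label{prop:real}
For every adapted topology $\tau$, there are a $\tau'$-open subring $S$ of $R$, a finite-dimensional real algebra $B$, and a ring homomorphism $g\colon S\to B$ with dense image, such that:
\begin{enumerate}
\item $g^{-1}(W)$ is commensurable with $X$ for every compact neighbourhood $W$ of $0$;
\item $g^{-1}(W)$ generates $(S,+)$ for every neighbourhood $W$ of $0$;
\item a homomorphism $(S,+)\to\Z$ which takes finitely many values on each bounded subset of $S$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $f$ from Proposition \ref{prop:model} and $\mathcal S,C$ from Lemma \ref{lem:open}. Put $S=f^{-1}(\mathcal S)$ and $B=\mathcal S/C$, and let $g$ be induced by $f$. In (1), the set $g^{-1}(W)$ is a bounded $\tau'$-neighbourhood of $0$, so it is commensurable with $X$.

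For (2), we may assume that $W$ is open. Let $S'$ be the subgroup generated by $g^{-1}(W)$. The closure of $g(S')$ contains $W$, so it is all of $B$. Given $s\in S$, choose $s'\in S'$ with $g(s-s')\in W$. Then $s\in S'$.

For (3), let $W$ be the closed unit ball of some norm on $B$, and suppose that a homomorphism $\psi$ satisfies $|\psi|<m$ on $g^{-1}(W)$, where $m$ is a positive integer. If $g(s)\in\frac1mW$, then $|\psi(ms)|<m$, so $\psi(s)=0$. By (2), $\psi=0$.
\end{proof}

If $R$ has finite additive exponent, then $B=0$. This gives the following result, proved for associative rings in \cite{Kru}.

\begin{corollary}
In a classical ring of finite additive exponent, every approximate subring is commensurable with a subring.
\end{corollary}

\section{Classification of finite approximate subrings}\label{sec:finite}

In this section we prove Theorem \ref{thm:main}. Suppose it fails for some $K$. Then for every $n$ there is a finite $K$-approximate subring $X_n$ of a classical ring $R_n=\langle X_n\rangle$ which is not $n$-commensurable with any nilprogression of rank at most $\log_2K$. We may assume that all $R_n$ belong to the same one of the four classes.

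Let $X\subseteq\mathbf R$ be the ultraproduct of the pairs $X_n\subseteq R_n$ along a non-principal ultrafilter. As usual, \emph{internal} objects are ultraproducts of objects, and an element of ${}^*\R$ is \emph{limited} if its absolute value is at most some standard number. Coset progressions and nilprogressions in $\mathbf R$ are understood to be internal and of standard rank. The words ``finite'', ``bounded'' and ``commensurable'' keep their standard meaning. By \L o\'s's theorem, it suffices to find a nilprogression of rank at most $\log_2K$ which is commensurable with $X$.

The set $X$ is a $K$-approximate subring of $\mathbf R$. Let $R=\langle X\rangle$ be the (external) subring that it generates.

\subsection{The subring}

\begin{lemma}\label{lem:GR}
If $U\subseteq R$ is internal, symmetric and commensurable with $X$, then $4U$ contains a coset progression $Q$ commensurable with $X$.
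\end{lemma}

\begin{proof}
The ratio $|U+U|/|U|$ is limited, so Fact \ref{fact:sanders} gives $Q\subseteq4U$ with $|X|/|Q|$ limited. The sets $Q$ and $X+Q$ are bounded. By Ruzsa's covering lemma \cite[Lemma 2.14]{TV}, finitely many translates of $Q-Q$ cover $X$. Finally, finitely many translates of $Q$ cover $Q-Q$.
\end{proof}

Apply the lemma to $U=X$. For standard $\varepsilon\in(0,1]$, let $Q_\varepsilon$ be obtained from the resulting progression by replacing the conditions $|a_i|\le N_i$ with $|a_i|\le\varepsilon N_i$. These sets form a basis of neighbourhoods of $0$ for an adapted topology $\tau$ on $R$. Every $T\in\M(R)$ is the restriction of an internal endomorphism of $\mathbf R$. Hence $\tau'$ has a basis of bounded internal symmetric neighbourhoods of $0$.

Let $g\colon S\to B$ be given by Proposition \ref{prop:real} for this $\tau$. As $S$ is open, it contains one of these neighbourhoods. By Lemma \ref{lem:GR} again, $S$ contains a coset progression $Q$ commensurable with $X$.

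\subsection{Coordinates}

A \emph{presentation of rank $d$} consists of a hyperfinite additive subgroup $H$ of $\mathbf R$, an internal norm on ${}^*\R^d$, and an internal additive homomorphism $\phi\colon{}^*\Z^d\to\mathbf R$, subject to the following condition. The sets
\[
P_t=H+\{\phi(a):a\in{}^*\Z^d,\ \|a\|\le t\}\qquad(t>0\text{ standard})
\]
are bounded subsets of $S$, and every bounded subset of $S$ lies in one of them.

Presentations exist. Indeed, by Proposition \ref{prop:real}(1) and (2), $(S,+)$ is generated by $Q$ together with a finite set $F$. Take the subgroup and the generators of $Q$, add the elements of $F$ as generators of length $N_i=1$, and use the norm $\max_i|a_i|/N_i$. Then $S=\bigcup_tP_t$. A bounded subset of $S$ is covered by finitely many translates of $Q$ by elements of $S$, so it lies in some $P_t$.

Fix a presentation of the least possible rank $d$. The next lemma uses the familiar rank reduction from the theory of Freiman's theorem; compare \cite{Bil} and \cite[Chapter 3]{TV}.

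\begin{lemma}\label{lem:coord}
There are $v_1,\dots,v_d\in S$ and unlimited positive integers $M_1\ge\dots\ge M_d$ with the following properties.
\begin{enumerate}
\item $S$ is the set of sums $h+\sum_ia_iv_i$ with $h\in H$, $a_i\in{}^*\Z$ and all $a_i/M_i$ limited. This expression is unique.
\item The resulting homomorphisms $a_i\colon S\to{}^*\Z$ are internal on each $P_t$.
\item A subset of $S$ is bounded if and only if all $|a_i|/M_i$ are at most some standard constant on it.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that there is no $w\ne0$ of limited norm with $\phi(w)\in H$. Otherwise, write $w=kw'$ with $w'$ primitive and $k\in{}^*\mathbb N$, and pick a standard $u\ge\|w\|$. The subgroup
\[
H'=H+{}^*\Z\,\phi(w')=H+\{\phi(jw'):0\le j<k\}
\]
is contained in $P_u$. Give ${}^*\Z^d/{}^*\Z w'\cong{}^*\Z^{d-1}$ the quotient norm, and let $\phi'$ be the composition of $\phi$ with an internal splitting. A class of quotient norm at most $t$ has a representative in ${}^*\Z^d$ of norm at most $t+u$. So the sets $P_t'$ defined by the new data satisfy $P_t\subseteq P_t'\subseteq P_{t+2u}$. We have found a presentation of rank $d-1$, which is impossible.

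Now take the basis $e_1,\dots,e_d$ of Fact \ref{fact:basis}, and put $v_i=\phi(e_i)$ and $N_i=1/\|e_i\|$. For $a=\sum a_ie_i$, the quantities $\|a\|$ and $\max_i|a_i|/N_i$ agree up to standard factors. This yields (1)--(3) with $N_i$ in place of $M_i$; uniqueness follows from the first paragraph.

If some $N_i$ were limited, then $a_i$ would be a homomorphism $S\to\Z$ with finitely many values on bounded sets. By Proposition \ref{prop:real}(3) it would be zero. We could then delete $e_i$ without changing the sets $P_t$, contrary to minimality. So all $N_i$ are unlimited, and in particular $v_i\in S$. Put $M_i=\lfloor N_i\rfloor$ and reorder.
\end{proof}

We will use the following consequence of (2), obtained by internal induction on $j$. If $s\in S$ and $M\in{}^*\mathbb N$, then
\begin{equation}\label{eq:linear}
\{js:0\le j\le M\}\subseteq P_t\quad\Longrightarrow\quad a_k(Ms)=M\,a_k(s)\ \text{ for all }k.
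\end{equation}

\subsection{Nilpotency}

The inequality \eqref{eq:constants} below plays the role of the escape norm estimates in \cite{BGT} and \cite[Section 4]{KM}.

\begin{lemma}\label{lem:nil}
There is a nilprogression $P\subseteq S$ with subgroup $H$ and generators $v_1,\dots,v_d$ which is commensurable with $X$.
\end{lemma}

\begin{proof}
Let $s\in S$ and $h\in H$. All multiples $j(sh)=s(jh)$, for $j\in{}^*\mathbb N$, lie in $sH$. This is a bounded subset of $S$ by Lemma \ref{lem:bounded}. By \eqref{eq:linear}, $j\,a_k(sh)/M_k$ is limited for all $j\in{}^*\mathbb N$, which forces $a_k(sh)=0$. Hence $sh\in H$, and likewise $hs\in H$. This gives condition (2) of Definition \ref{def:nil}.

Since $S$ is a subring, we may put $c_{ij}^k=a_k(v_iv_j)$. For $0\le p\le M_i$ and $0\le q\le M_j$, the elements $pq\,v_iv_j=(pv_i)(qv_j)$ lie in a product of two bounded subsets of $S$, hence in a single $P_t$. Apply \eqref{eq:linear} first to $s=v_iv_j$ and $M=M_i$, and then to $s=M_iv_iv_j$ and $M=M_j$. We get $a_k(M_iM_jv_iv_j)=M_iM_jc_{ij}^k$. So there is a standard $u\ge1$ with
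\begin{equation}\label{eq:constants}
|c_{ij}^k|\,M_iM_j\le uM_k\qquad\text{for all }i,j,k.
\end{equation}
If $c_{ij}^k\ne0$, then $M_k>\max(M_i,M_j)$, because $M_i$ and $M_j$ are unlimited. Thus $k<\min(i,j)$.

Choose a standard integer $m>2ud^2$ and put $L_i=\lfloor M_i/m\rfloor$. Then
\[
\sum_{i,j}|c_{ij}^k|L_iL_j\le\frac{d^2uM_k}{m^2}\le\frac{M_k}{2m}\le L_k,
\]
which completes condition (3). Condition (1) holds by Lemma \ref{lem:coord}(1). By Lemma \ref{lem:coord}(3), the resulting set $P$ is bounded, and finitely many translates of it cover $Q$. So it is commensurable with $X$.
\end{proof}

\subsection{The rank}

As in \cite{Bil,BGT}, the rank is bounded by comparing volumes.

\begin{lemma}\label{lem:rank}
We have $2^d\le K$.
\end{lemma}

\begin{proof}
Taking standard parts of the ratios $a_i/M_i$ defines a surjective homomorphism $S\to\R^d$. Let $N$ be its kernel. Since $S/N\cong\R^d$ is divisible, we can write $R/N=\R^d\times\Delta$ as abelian groups. Give $\Delta$ the discrete topology, and let $\nu$ be the product of Lebesgue and counting measures.

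The image of $P$ is a compact neighbourhood of $0$, and $X$ is commensurable with $P$. Hence the closure $E$ of the image of $X$ is compact, and $\nu(E)>0$. Since $K$ translates of $E$ cover $E+E$, we have $\nu(E+E)\le K\nu(E)$. Let $E_\delta\subseteq\R^d$ be the non-empty fibres of $E$, and let $E_{\delta_0}$ be one of largest volume. By the Brunn--Minkowski inequality,
\[
\nu(E+E)\ge\sum_\delta\operatorname{vol}(E_{\delta_0}+E_\delta)\ge2^d\sum_\delta\operatorname{vol}(E_\delta)=2^d\nu(E).\qedhere
\]
\end{proof}

Lemmas \ref{lem:nil} and \ref{lem:rank} provide the nilprogression we were looking for. This proves Theorem \ref{thm:main}. \qed

\section{Applications to Lie rings}\label{sec:appl}

\subsection{Sum-bracket phenomenon}

\begin{proof}[Proof of Theorem \ref{thm:sumbracket}]
Put $X=A-A$. The following covering argument, taken from \cite[Remark 2.2]{KM}, uses only distributivity. By the Pl\"unnecke--Ruzsa inequalities and Ruzsa's covering lemma, $|X|\le K^2|A|$ and $K^5$ translates of $X$ cover $X+X$. The covering lemma also gives $[A,A]\subseteq F+X$ with $|F|\le K$. Hence $[X,X]\subseteq2F-2F+4X$ is covered by $K^{19}$ translates of $X$, and $X$ is a $2K^{19}$-approximate subring.

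Let $P$ be the nilprogression given by Theorem \ref{thm:main}. Its rank $d$ is at most $1+19\log_2K$. Put $S_k=H+\Z v_1+\dots+\Z v_k$ and $S=S_d$. By Definition \ref{def:nil}, $S$ is a subring, $H=S_0$ is an ideal of $S$, and $[S,S_k]\subseteq S_{k-1}$ for $k\ge1$. So $S/H$ is nilpotent of class at most $d$. Items (1) and (2) follow because $A$ lies in a translate of $X$, and $X$ is $C(2K^{19})$-commensurable with $P$.
\end{proof}

In characteristic zero the ideal $H$ is trivial. Thus a finite subset of any Lie algebra of characteristic zero, of any dimension, either grows under sums and brackets or is covered by boundedly many cosets of a nilpotent subalgebra.

\subsection{Explicit bounds in positive characteristic}

The next two lemmas are finite counterparts of Lemmas \ref{lem:J0} and \ref{lem:J}. The first is in the spirit of Neumann's theorem on groups with boundedly many commutators \cite{Neu}. Let $V$ be a finite-dimensional subspace of a Lie algebra $\mathfrak l$ over $\F_p$.

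\begin{lemma}\label{lem:span}
Suppose $[V,V]$ is covered by $p^r$ cosets of $V$. Then there is a subspace $V'\subseteq V$ of codimension at most $2r^2$ which has codimension at most $2r^2+r$ in $V'+\Span[V',V']$.
\end{lemma}

\begin{proof}
Let $\beta\colon V\times V\to\mathfrak l/V$ be induced by the bracket. Each map $\beta(x,\cdot)$ has rank at most $r$. Having chosen pairs $(x_j,y_j)$ for $j\le i$, let $V_i$ be the common kernel of the maps $\beta(x_j,\cdot)$ and $\beta(y_j,\cdot)$, with $V_0=V$. If possible, choose $x_{i+1},y_{i+1}\in V_i$ such that $\beta(x_{i+1},y_{i+1})$ is outside the span of the previous values $\beta(x_j,y_j)$.

We have $\beta(x_i,y_j)=0$ for $i\ne j$. So the image of $\beta(\sum_ix_i,\cdot)$ contains all the independent vectors $\beta(x_j,y_j)$. Therefore the process stops after $m\le r$ steps. Put $V'=V_m$. Its codimension is at most $2r^2$, and $\beta(V',V')$ spans a space of dimension at most $r$.
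\end{proof}

\begin{lemma}\label{lem:subalg}
Suppose $V$ has codimension at most $s$ in $W_0=V+\Span[V,V]$. Then there is a subalgebra $S\subseteq W_0$ such that $S\cap V$ has codimension at most $3s^2$ in $V$.
\end{lemma}

\begin{proof}
Each $\lambda\in(W_0/V)^*$ defines a bilinear form $\lambda([\cdot,\cdot])$ on $V$. Let $\Phi$ be the span of those $\lambda$ for which this form has rank at most $2s$. Let $W$, with $V\subseteq W\subseteq W_0$, be the common kernel of $\Phi$. Intersecting the radicals of at most $s$ forms of rank at most $2s$, we get a subspace $V_1\subseteq V$ of codimension at most $2s^2$ with $[V_1,V]\subseteq W$.

We claim that $[V,W]\subseteq W_0$. Fix $x\in V$. The subspace $V_x=\{a\in V:[x,a]\in V\}$ has codimension at most $s$. A form vanishing on $V_x\times V_x$ has rank at most $2s$, so every $\lambda$ vanishing on $[V_x,V_x]$ belongs to $\Phi$. Hence $W\subseteq V+\Span[V_x,V_x]$. Now $[x,V]\subseteq W_0$, and for $a,b\in V_x$ we have
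\[
[x,[a,b]]=[[x,a],b]+[a,[x,b]]\in W_0.
\]
This proves the claim.

It follows that each $x\in V_1$ induces a linear map $W/V\to W_0/W$. This map vanishes for all $x$ in a subspace $V_2\subseteq V_1$ of codimension at most $s^2$. The set $S=\{x\in W:[x,W]\subseteq W\}$ contains $V_2$, and it is a subalgebra by the Jacobi identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Write $\ell=\log_22K$, and let $V\subseteq4X$ be the subgroup of the coset progression given by Fact \ref{fact:sanders}. Each generator of the progression has at most $p$ distinct multiples, so $|V|\ge p^{-O(\ell^7)}|X|$. Since $|X+V|\le K^4|X|$, the sets $X$ and $V$ are $p^{O(\ell^7)}$-commensurable. The set $[V,V]\subseteq16[X,X]$ is covered by $K^{31}$ translates of $X$, and hence by $p^r$ cosets of $V$ for an integer $r=O(\ell^7)$. Apply Lemma \ref{lem:span} to $V$, and then Lemma \ref{lem:subalg} to $V'$ with $s=2r^2+r$. The resulting subalgebra is $p^{O(r^4)}$-commensurable with $V$.
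\end{proof}

\section{Sum-bracket for real algebras}\label{sec:meyer}

Recall that a set is \emph{uniformly discrete} if the distances between its distinct points are bounded below by a positive constant. An algebra is \emph{simple} if its product is non-zero and it has no proper non-zero ideals. We use the following fact, valid without any identities.

\begin{fact}[{\cite[Chapter X, \S1]{Jac}}]\label{fact:centroid}
A finite-dimensional simple $\Q$-algebra $\mathfrak a$ is central simple over its centroid $k$, which is a number field. For every field extension $k'$ of $k$, the algebra $\mathfrak a\otimes_kk'$ is simple.
\end{fact}

The first half of the proof follows the cut-and-project argument of Meyer \cite{Mey}, in the form given for associative algebras in \cite[Section 7]{KM}.

\begin{proof}[Proof of Theorem \ref{thm:meyer}]
Take $g\colon S\to B$ from Proposition \ref{prop:real}, for any adapted topology. A bounded set meets every compact subset of $\g$ in a finite set, because $X$ is uniformly discrete. So the graph $\Gamma=\{(s,g(s)):s\in S\}$ is a discrete subring of $\g\times B$. It is a lattice in its real span $E$, and $E$ projects onto $B$.

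\setcounter{clm}{0}
\begin{clm}
$E=\g\times B$.
\end{clm}

\begin{proof}[Proof of the claim]
Let $V=\{x\in\g:(x,0)\in E\}$. For a compact neighbourhood $W$ of $0$ in $B$, the set $g^{-1}(W)$ lies within a fixed distance of $V$. Since $\Gamma$ is cocompact in $E$, the converse holds when $W$ is large. By Proposition \ref{prop:real}(1), $X$ and $V$ are at finite Hausdorff distance, and $V\ne0$ because $X$ is infinite.

Let $x\in X$. The set $xX$ is bounded, so the subspace $xV$ lies within a fixed distance of $V$. Hence $xV\subseteq V$, and likewise $Vx\subseteq V$. Since $X$ spans $\g$, the subspace $V$ is an ideal. Thus $V=\g$.
\end{proof}

Let $\mathfrak a$ be the $\Q$-span of $\Gamma$. Then $\mathfrak a\otimes_\Q\R=\g\times B$, and the projection $\operatorname{pr}\colon\mathfrak a\to\g$ is injective.

\begin{clm}
The $\Q$-algebra $\mathfrak a$ is simple.
\end{clm}

\begin{proof}[Proof of the claim]
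The product on $\mathfrak a$ is non-zero because the product on $\g$ is. Let $I$ be the real span of a non-zero ideal of $\mathfrak a$. The projection of $I$ to $\g$ is a non-zero ideal, so it equals $\g$. Multiplying by $\g\times\{0\}$, and using that $\g$ is spanned by products, we get $I\supseteq\g\times\{0\}$. The group $I+\Gamma$ is closed, since $I$ is a rational subspace. It contains the dense set $\g\times g(S)$, so it equals $\g\times B$. As $\Gamma$ is countable, $I=\g\times B$.
\end{proof}

Let $k$ be the centroid of $\mathfrak a$. Then
\[
\g\times B=\prod_w\mathfrak a\otimes_kk_w,
\]
where $w$ ranges over the archimedean places of $k$. By Fact \ref{fact:centroid} the factors are simple over $k_w$. They are then simple over $\R$ as well, since a non-zero real ideal contains the non-zero $k_w$-ideal spanned by its products with the algebra. Ideals of a product of simple algebras are subproducts. So $\g$ is one factor, say at the place $v$, and $B$ is the product of the others.

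Choose a $k$-basis $e_1,\dots,e_m$ of $\mathfrak a$, and let $\Gamma'=\bigoplus_i\mathcal O_ke_i$. Let $W\subseteq B$ be the set on which all coordinates in this basis have absolute value at most $1$. For a lattice $\Lambda\subseteq\mathfrak a$ put $Y(\Lambda)=\operatorname{pr}(\Lambda\cap(\g\times W))$. Then $Y(\Gamma)=g^{-1}(W)$ is commensurable with $X$, and $Y(\Gamma')=\sum_i\mathcal O_{k,v}e_i$.

The group $\Gamma''=\Gamma\cap\Gamma'$ has finite index in $\Gamma$ and in $\Gamma'$. Cover $W$ by finitely many sets $W_j$ with $W_j-W_j\subseteq W$. The points of a coset of $\Gamma''$ which lie in $\g\times W_j$ project into one translate of $Y(\Gamma'')$. Hence $Y(\Gamma)$ and $Y(\Gamma')$ are both commensurable with $Y(\Gamma'')$.
\end{proof}

\section{Necessity of the hypotheses}

The first example shows that Theorems \ref{thm:main} and \ref{thm:model} are false without identities.

\begin{example}\label{ex:free}
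Let $V$ and $U$ be vector spaces over $\F_2$ with bases $(e_i)_{i\in I}$ and $(u_n)_{n\ge1}$. Define a commutative product on $R=V\oplus U$ by $e_ie_i=u_1$ and $u_nu_n=u_{n+1}$, all other products of basis vectors being zero. Put $X=V$. Then $X+X=X$, $XX=\{0,u_1\}$ and $(XX)X=\{0\}$. Moreover, all products of bounded sets are bounded.

Suppose $I$ is finite, and $X$ is covered by fewer than $2^{|I|/2}$ cosets of a subring $S$. Then $S\cap V$ has dimension greater than $|I|/2$, so the standard bilinear form does not vanish on it. Hence $u_1\in S$ and $U\subseteq S$. But the subring generated by a nilprogression is finitely generated as a group. So the conclusion of Theorem \ref{thm:main} fails as $|I|\to\infty$.

Suppose $I$ is infinite and $f$ is a locally compact model. For every neighbourhood $W$ of $0$ there are distinct $i,j,k$ with $f(e_i-e_j),f(e_i-e_k)\in W$. Since $(e_i-e_j)(e_i-e_k)=u_1$, we get $f(u_1)=0$. Then $f(U)=\{0\}$, although $U$ is not bounded. This is a contradiction.
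\end{example}

The second example explains the triple products in Definition \ref{def:approx}.

\begin{example}\label{ex:triple}
Let $V$ be an infinite vector space over $\F_p$ with a non-zero bilinear form $\beta$, and let $v\mapsto v'$ be an isomorphism onto a second copy $V'$. On $R=V\oplus\F_pu\oplus V'$ put $vw=\beta(v,w)u$ and $uv=\pm vu=v'$ for $v,w\in V$, the remaining products being zero. All products of four elements vanish. So $R$ is a Jordan ring if $\beta$ is symmetric and the sign is $+$, and a Malcev ring if $\beta$ is alternating and the sign is $-$.

For $X=V$, the set $(X+X)\cup XX$ is covered by $p$ translates of $X$, whereas $(XX)X=V'$ is not bounded. A locally compact model would map $(XX)X$ to a relatively compact set, so none exists.
\end{example}

\end{document}
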